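\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,fullpage,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\be}{\mathbf{E}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Spectral asymptotics for stable trees via a single cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Croydon and Hambly on the mean,
almost-sure and second order behaviour of the eigenvalue counting function of an
$\alpha$-stable tree. The tree is cut at one branch point instead of along a
spine. This may create infinitely many pieces, but it is a rank one perturbation,
so the counting function satisfies a recursion with an error of at most one. The
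recursion can be solved explicitly in mean and is a contraction in $L^2$. The
argument covers all $\alpha\in(1,2]$ and determines the mean up to a bounded
error. A short supplement improves the bound on the fluctuations, and shows that
their conjectured stable limit degenerates when $\alpha<2$.
\end{abstract}

\section{Introduction}

The $\alpha$-stable trees, $\alpha\in(1,2]$, are the compact real trees that
describe large critical Galton--Watson trees with offspring law in a stable domain
of attraction \cite{DLG}; the case $\alpha=2$ is the continuum random tree. Each
carries a natural Laplacian. Croydon and Hambly proved a Weyl law for its
eigenvalues, first for $\alpha=2$ in \cite{CH08}, and then in general in
\cite{CH}, where they also bounded the remainder. The purpose of this note is to
obtain these results by a more elementary route.

To state them, let $(\cT,d)$ be the $\alpha$-stable tree with root $\rho$ and mass
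measure $\mu$, a non-atomic probability measure of full support. Let $(\cE,\cF)$
be the resistance form on $\cT$ whose resistance metric is $d$ \cite{Kig95}; a
formula for it is given in Section \ref{formsec}. A number $\lambda$ is an
eigenvalue if some non-zero $f\in\cF$ satisfies $\cE(f,g)=\lambda\int fg\,d\mu$
for all $g\in\cF$, and $N(\lambda)$ counts the eigenvalues in $[0,\lambda]$ with
multiplicity. We write $\|\cdot\|_2$ for the norm of $L^2(\bp)$, and set
\[\gamma:=\frac{\alpha}{2\alpha-1},\qquad \beta:=\frac{\alpha-1}{2\alpha-1}.\]

\begin{thm}\label{main}
For each $\alpha\in(1,2]$ there are deterministic constants $C\in(0,\infty)$ and
$C'\in\mathbb{R}$, with $C'=0$ if $\alpha=2$, such that the following hold as
$\lambda\to\infty$.\\
(a) $\be N(\lambda)=C\lambda^{\gamma}+C'\lambda^{\beta}+O(1)$.\\
(b) $\bp$-a.s., $N(\lambda)\sim C\lambda^\gamma$. Moreover, for every
$\varepsilon>0$,
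\[\left\|N(\lambda)-C\lambda^\gamma\right\|_2
=O\left(\lambda^{\frac{1}{2\alpha-1}+\varepsilon}\right).\]
\end{thm}

\begin{rem}
Theorem 1.1 of \cite{CH} consists of the almost-sure statement and the remainder
estimate $O(\lambda^{1/(2\alpha-1)+\varepsilon})$, in mean and in probability.
Since $\beta\leq1/(2\alpha-1)$, it is contained in the result above, as is the
$O(1)$ estimate for $\alpha=2$ in \cite{CH}, Remark 1.2. We make no claim about
the value of $C'$ when $\alpha<2$.
\end{rem}

The proof in \cite{CH} rests on the spinal decomposition of \cite{HPW}. This cuts
the tree at infinitely many points, so the error in the resulting recursion is
unbounded. Controlling it involves a sequence of extensions of the Dirichlet form,
moments of the diameter, and correlation estimates over pairs of addresses in the
iterated decomposition. The almost-sure limit is then drawn from the theory of
general branching processes.

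We return instead to the idea of \cite{CH08}, which is to cut at the branch point
of three random vertices. For $\alpha<2$ this point has infinite degree, and the
law of the pieces has since been identified by Chee, Rembart and Winkel
\cite{CRW}. Our observation is that the infinite degree costs nothing: if each
piece is given a Dirichlet condition at its root only, then the cut changes the
counting function by at most one. The decomposition is used just once in each
estimate, apart from the iteration of a scalar renewal equation.

The remaining tools are standard. We describe the spectrum through an integration
operator, as is done for metric trees in \cite{EHL} and \cite{NS}. The renewal
equation is solved by inverting a transform, as in \cite{CH}, Proposition 3.6. The
$L^2$ estimate is in the spirit of the contraction method \cite{Ros}; see
\cite{JN} for similar recursions with finitely many pieces. We use no lemma from
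\cite{CH08} or \cite{CH}.

One further calculation, which is not needed for Theorem \ref{main}, gives a better
exponent.

\begin{thm}\label{second}
For each $\alpha\in(1,2]$ and $\varepsilon>0$, as $\lambda\to\infty$,
\[\left\|N(\lambda)-C\lambda^\gamma\right\|_2
=O\left(\lambda^{\frac{\gamma}{2}+\varepsilon}\right).\]
\end{thm}

It is conjectured at the end of \cite{CH} that
$\lambda^{-1/(2\alpha-1)}(N(\lambda)-C\lambda^\gamma)$ has an $\alpha$-stable limit
law. When $\alpha<2$ we have $\gamma/2<1/(2\alpha-1)$, so this quantity in fact
tends to zero in $L^2$. For $\alpha=2$, a central limit theorem on the scale
$\lambda^{\gamma/2}$ is proved in \cite{CCH}, with the positivity of the variance
left open.

Section \ref{formsec} sets up the recursion. Parts (a) and (b) of Theorem
\ref{main} are proved in Sections \ref{meansec} and \ref{assec}, and Theorem
\ref{second} in Section \ref{secondsec}. Throughout, $a:=1/\alpha\in[\frac12,1)$,
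so that $1/\gamma=2-a$. The letter $K$ denotes a finite constant, depending only on
$\alpha$ and the exponents under consideration, which may change from line to line.

\section{Dirichlet forms and branch point decomposition}\label{formsec}

We first consider a deterministic compact real tree $(\cT,d)$ with a root $\rho$
and a non-atomic finite Borel measure $\mu$ of full support. Let $[[x,y]]$ be the
arc from $x$ to $y$. Let $\ell$ be the length measure, which is carried by
countably many arcs and satisfies $\ell([[x,y]])=d(x,y)$. For $h\in L^2(\ell)$, set
\[Vh(x):=\int_{[[\rho,x]]}h\,d\ell.\]
The function $Vh$ determines $h$, and by Cauchy--Schwarz the supremum of
$|Vh(x)-Vh(y)|^2$ over the unit ball of $L^2(\ell)$ is $d(x,y)$. Thus
\[\cF:=\{c+Vh:\:c\in\mathbb{R},\,h\in L^2(\ell)\},\qquad
\cE(c+Vh,c+Vh):=\int h^2d\ell\]
defines a resistance form with resistance metric $d$. (For the Markov property,
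truncating $f=c+Vh$ to $[0,1]$ replaces $h$ by $h\mathbf{1}_{\{0<f<1\}}$.) A
resistance form is determined by its metric (\cite{Kig}, Section 2.3), so this is
the form of the introduction. This description of it is also used in \cite{AEW}.

As an operator from $L^2(\ell)$ to $L^2(\mu)$, $V$ has kernel
$\mathbf{1}_{\{y\in[[\rho,x]]\}}$. It is therefore Hilbert--Schmidt, with squared
norm $\int d(\rho,x)\mu(dx)$. It is injective, because $Vh$ is continuous and $\mu$
has full support. For $\lambda>0$, let $N^\rho(\lambda)$ be the number of singular
values of $V$ that are at least $\lambda^{-1/2}$. By the min-max principle,
\begin{equation}\label{minmax}
N^\rho(\lambda)=\max\left\{\dim L:\:L\subseteq L^2(\ell)\mbox{ a subspace on which }
\|h\|^2\leq\lambda\|Vh\|^2\right\}.
\end{equation}
In other words, $N^\rho$ counts eigenvalues with a Dirichlet condition at $\rho$.

\begin{lem}\label{basic}
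We have $N^\rho(\lambda)\to\infty$ as $\lambda\to\infty$, and, for every
$\lambda>0$,
\[N^\rho(\lambda)\leq N(\lambda)\leq N^\rho(\lambda)+1,\qquad
N^\rho(\lambda)\leq\lambda\int d(\rho,x)\mu(dx).\]
\end{lem}
\begin{proof}
The limit holds because $V$ has infinite rank. Since $V$ is compact, so is the
embedding of $\cF$ in $L^2(\mu)$, and $N(\lambda)$ is the largest dimension of a
subspace of $\cF$ on which $\cE(f,f)\leq\lambda\int f^2d\mu$. By (\ref{minmax}),
$N^\rho(\lambda)$ is the same quantity for the hyperplane $\{f(\rho)=0\}$, which
gives the first pair of inequalities. Finally, $\lambda^{-1}N^\rho(\lambda)$ is at
most the sum of the squared singular values of $V$.
\end{proof}

Now fix $v\neq\rho$, and let $\cT_1,\cT_2,\dots$ be the closures of the (at most
countably many) components of $\cT\setminus\{v\}$, with $\rho\in\cT_1$. Root
$\cT_1$ at $\rho_1:=\rho$, and every other $\cT_i$ at $\rho_i:=v$. Let $V_i$ and
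$N_i^\rho$ be the operator and counting function of $(\cT_i,\rho_i)$, equipped with
the restrictions of $d$ and $\mu$. The next lemma is the key to the proof.

\begin{lem}\label{cut}
For every $\lambda>0$,
$\left|N^\rho(\lambda)-\sum_iN_i^\rho(\lambda)\right|\leq1$.
\end{lem}
\begin{proof}
Neither $\ell$ nor $\mu$ charges $v$, so $L^2(\ell)$ and $L^2(\mu)$ are the
orthogonal sums of the corresponding spaces on the $\cT_i$. Put
$V^\oplus:=\bigoplus_iV_i$. If $x\in\cT_1$, then $[[\rho,x]]\subseteq\cT_1$, and
otherwise $[[\rho,x]]=[[\rho,v]]\cup[[v,x]]$. Hence
\[Vh=V^\oplus h+Vh(v)\,\mathbf{1}_{\cT\setminus\cT_1}.\]
It follows that $V^\oplus$ is compact. Its singular values are those of all the
$V_i$, so (\ref{minmax}) with $V^\oplus$ in place of $V$ gives
$\sum_iN_i^\rho(\lambda)$. The two operators agree on the hyperplane
$\{Vh(v)=0\}$, and intersecting $L$ with a hyperplane lowers its dimension by at
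most one.
\end{proof}

From now on $\cT$ is the $\alpha$-stable tree, about which we need two facts. The
first is that the height of a $\mu$-random vertex has a finite second moment;
indeed, up to a constant factor it has a generalised Mittag-Leffler law (see
\cite{CRW}, Section 2.3). We change variable by setting\footnote{The kernel of
$VV^*$ is $\frac12(d(\rho,x)+d(\rho,y)-d(x,y))$, and the traces of its powers
determine the singular values of $V$. So $X(s)$ is a measurable function of the
rooted measured tree.}
\[X(s):=N^\rho(s^{2-a}),\qquad s=\lambda^\gamma>0.\]
Lemma \ref{basic} and Jensen's inequality then give
\begin{equation}\label{apriori}
\|X(s)\|_2\leq Ks^{2-a},\qquad\forall s>0.
\end{equation}

The second fact involves the Poisson--Dirichlet distribution ${\rm PD}(a,\theta)$.
We recall from \cite{PY} that such a sequence, listed in size-biased order, can be
written $P_j=W_j\prod_{k<j}(1-W_k)$, where the $W_k$ are independent and
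${\rm Beta}(1-a,\theta+ka)$. In particular, for measurable $F\geq0$,
\begin{equation}\label{sizebias}
\be\sum_jF(P_j)=\be\left(F(W_1)/W_1\right).
\end{equation}
Take $v$ to be the branch point of $\rho$ and two independent $\mu$-random
vertices. Let $\cT_2$ and $\cT_3$ be the pieces containing these two vertices, list
any pieces after the third in size-biased order, and put $\Delta_i:=\mu(\cT_i)$, so
that $\sum_i\Delta_i=1$. The following is due to Aldous \cite{Ald} for $\alpha=2$,
and to Chee, Rembart and Winkel in general (\cite{CRW}, Section 3; see Theorem 3.8
of the arXiv version and the limit theorems leading to it).

\begin{propn}[\cite{Ald}, \cite{CRW}]\label{decomp}
The rescaled trees $(\cT_i,\Delta_i^{a-1}d,\Delta_i^{-1}\mu,\rho_i)$ are
independent copies of $(\cT,d,\mu,\rho)$, and are independent of $(\Delta_i)$. If
$\alpha=2$, there are three of them, and $(\Delta_1,\Delta_2,\Delta_3)$ is
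${\rm Dirichlet}(\frac12,\frac12,\frac12)$. If $\alpha<2$, then
$\Delta_{3+j}=RP_j$ for $j\geq1$, where
\[(\Delta_1,\Delta_2,\Delta_3,R)\sim{\rm Dirichlet}(1-a,1-a,1-a,2a-1)
\quad\mbox{and}\quad(P_j)\sim{\rm PD}(a,2a-1)\]
are independent.
\end{propn}

Multiplying distances by $\Delta^{1-a}$ and masses by $\Delta$ multiplies the
squared singular values of $V$ by $\Delta^{2-a}$. Combining this with Lemma
\ref{cut} and Proposition \ref{decomp} yields our recursion.

\begin{cor}
There are independent copies $X_i$ of $X$, independent of $(\Delta_i)$, such that
\begin{equation}\label{rec}
X(s)=\eta(s)+\sum_iX_i(s\Delta_i),\qquad|\eta(s)|\leq1,\qquad\forall s>0.
\end{equation}
\end{cor}

It remains to record two properties of the masses. Define a measure on $(0,1)$ by
$\Pi:=\sum_i\bp(\Delta_i\in\cdot)$, and let
$\psi(p):=\int x^p\,\Pi(dx)=\be\sum_i\Delta_i^p$. Note that $\psi(1)=1$, and
$\psi(p)<1$ for $p>1$.

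\begin{lem}\label{masses}
(a) For $p>a$,
\[\psi(p)=\frac{(1-a)(3p-a-1)}{(p-a)(p+1-a)},\qquad
\Pi(dx)=(1-a)\left((2a-1)x^{-1-a}+(4-2a)x^{-a}\right)dx.\]
(b) For $p\in(a,1)$, $\left\|\sum_i\Delta_i^p\right\|_2<\infty$.
\end{lem}
\begin{proof}
Each of $\Delta_1,\Delta_2,\Delta_3$ is ${\rm Beta}(1-a,1)$, and so has $p$th
moment $(1-a)/(p+1-a)$. If $\alpha<2$, then by (\ref{sizebias}) the other pieces
contribute
\[\be R^p\,\be W_1^{p-1}
=\frac{\Gamma(2a-1+p)\Gamma(2-a)}{\Gamma(2a-1)\Gamma(2-a+p)}\cdot
\frac{\Gamma(p-a)\Gamma(2a)}{\Gamma(1-a)\Gamma(2a-1+p)}
=\frac{(1-a)(2a-1)}{(p-a)(p+1-a)}\]
to $\psi(p)$. The last expression vanishes when $\alpha=2$, so summing gives $\psi$
in all cases. The stated density has the same moments, which identifies $\Pi$.

For (b), we may assume $\alpha<2$. Since $\be W_j^2=O(j^{-2})$ and
$\be(1-W_k)^2=1-\frac{2(1-a)}{ak}+O(k^{-2})$, we have $\be P_j^2=O(j^{-2/a})$. By
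Jensen's inequality, $\|P_j^p\|_2\leq\|P_j\|_2^p=O(j^{-p/a})$, which is summable.
\end{proof}

\begin{rem}
Lemma \ref{cut} takes the place of the bracketing in \cite{CH}, Proposition 3.1. In
the arXiv version of that paper, the upper bound (Lemma 3.4) cannot hold as
printed. Iterating it and applying Lemma 2.1 there would leave no positive
eigenvalues at all; the reason is that the form decoupled into $k+1$ pieces has
$k+1$ zero eigenvalues, whereas only one is counted. We have not compared this
point with the journal version.
\end{rem}

\section{Mean spectral asymptotics}\label{meansec}

Let $m(s):=\be X(s)$ and $u(s):=\be\eta(s)$. Taking expectations in (\ref{rec})
gives
\begin{equation}\label{renewal}
m(s)=u(s)+\int_0^1m(sx)\,\Pi(dx).
\end{equation}
By (\ref{apriori}) we have $m(s)\leq Ks^{2-a}$, and hence
$|u(s)|\leq\min\{1,Ks^{2-a}\}$. As $s=\lambda^\gamma$ and $s^{1-a}=\lambda^\beta$,
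Theorem \ref{main}(a) follows from Lemma \ref{basic} and the next result.

\begin{propn}\label{mean}
There are $C>0$ and $C'\in\mathbb{R}$, with $C'=0$ if $\alpha=2$, such that
\[\left|m(s)-Cs-C's^{1-a}\right|\leq K,\qquad\forall s>0.\]
\end{propn}
\begin{proof}
Let $\Pi_n$ be the $n$-fold multiplicative convolution of $\Pi$, so that
$\int x^p\,\Pi_n(dx)=\psi(p)^n$. The integrals of $m(sx)$ and $|u(sx)|$ against
$\Pi_n(dx)$ are at most $Ks^{2-a}\psi(2-a)^n$, and $\psi(2-a)<1$. Iterating
(\ref{renewal}) therefore gives
\[m(s)=u(s)+\int_0^1u(sx)\,U(dx),\qquad U:=\sum_{n\geq1}\Pi_n.\]
By Lemma \ref{masses}(a), for $p>1$,
\[\int_0^1x^p\,U(dx)=\frac{\psi(p)}{1-\psi(p)}
=\frac{(1-a)(3p-a-1)}{(p-1)(p-1+a)}=\frac{A}{p-1}+\frac{B}{p-1+a},\]
where $A:=(1-a)(2-a)/a$ and $B:=2(1-a)(2a-1)/a$. The finite measure $x^2U(dx)$ is
determined by its moments, so $U(dx)=(Ax^{-2}+Bx^{a-2})dx$. Thus
\[m(s)=u(s)+As\int_0^su(r)r^{-2}dr+Bs^{1-a}\int_0^su(r)r^{a-2}dr.\]
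By the bound on $u$, both integrals converge absolutely on $(0,\infty)$, and we set
\[C:=A\int_0^\infty u(r)r^{-2}dr,\qquad C':=B\int_0^\infty u(r)r^{a-2}dr.\]
Using $|u|\leq1$ on $[s,\infty)$ gives the stated estimate, with
$K=1+A+B/(1-a)$.

To see that $C>0$, note that $m(s)$ increases to infinity, by Lemma \ref{basic}. If
$\alpha=2$, then $B=0$, so $m(s)=Cs+O(1)$ and the claim follows. If $\alpha<2$,
choose $r$ with $m(r)\geq1$. Then (\ref{renewal}) gives
$m(s)\geq\Pi([r/s,1))-1$ for $s>r$, which grows like a positive multiple of $s^a$
by Lemma \ref{masses}(a). Since $a>1-a$, this rules out $C\leq0$.
\end{proof}

\section{Almost-sure spectral asymptotics}\label{assec}

Define
\[g(s):=m(s)-Cs,\qquad S(s):=\sum_ig(s\Delta_i).\]
Applying (\ref{apriori}) for $s\leq1$, and Proposition \ref{mean} for $s\geq1$, we
find that
\begin{equation}\label{gbound}
|g(s)|\leq Ks^p,\qquad\forall s>0,\;p\in[1-a,1].
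\end{equation}
The following lemma reduces the fluctuations of $X$ to those of $S$, which depends
only on the masses.

\begin{lem}\label{contract}
Let $p\in(\frac12,1)$, and suppose $\|S(s)\|_2\leq Ks^p$ for all $s\geq1$. Then
$\|X(s)-Cs\|_2=O(s^p)$ as $s\to\infty$.
\end{lem}
\begin{proof}
Set $M(t):=\sup_{0<s\leq t}s^{-p}\|X(s)-Cs\|_2$, which is finite for each $t$ by
(\ref{apriori}). Since $\sum_i\Delta_i=1$, we can rewrite (\ref{rec}) as
\[X(s)-Cs=\eta(s)+S(s)+\sum_i\left(X_i(s\Delta_i)-m(s\Delta_i)\right).\]
Let $1\leq s\leq t$. Given $(\Delta_i)$, the terms of the last sum are independent
and centred, with variances at most $M(t)^2(s\Delta_i)^{2p}$. That sum therefore
has $L^2$ norm at most $\psi(2p)^{1/2}M(t)s^p$. Applying the triangle inequality,
dividing by $s^p$ and taking the supremum, we obtain
\[M(t)\leq M(1)+1+K+\psi(2p)^{1/2}M(t).\]
As $\psi(2p)<1$, this bounds $M(t)$ uniformly in $t$.
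\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Fix $p\in(a,1)$. By (\ref{gbound}), $|S(s)|\leq Ks^p\sum_i\Delta_i^p$. Hence Lemmas
\ref{masses}(b) and \ref{contract} give
\[\|X(s)-Cs\|_2=O(s^p).\]
Since $s^a=\lambda^{1/(2\alpha-1)}$ and $|N(\lambda)-X(s)|\leq1$, taking $p$ close
to $a$ proves the $L^2$ estimate. Next let $s_n:=n^k$, where $k(2-2p)>1$. Then
$\be\sum_n(X(s_n)/s_n-C)^2<\infty$, so $X(s_n)/s_n\to C$, $\bp$-a.s. Because $X$ is
non-decreasing and $s_{n+1}/s_n\to1$, it follows that $X(s)/s\to C$, $\bp$-a.s.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{The second order term}\label{secondsec}

Above we estimated $S$ term by term. To prove Theorem \ref{second}, we exploit a
cancellation between the terms, using a size-biasing argument like that in the
appendix of \cite{CH}. For $\alpha=2$ the theorem is already contained in Theorem
\ref{main}(b), so we assume that $a>\frac12$.

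\begin{lem}\label{cancel}
Let $(P_j')$ be ${\rm PD}(a,3a-1)$, and put $G(s):=\be\sum_jg(sP_j')$. Then
$|G(s)|\leq Ks^{1-a}$ for all $s>0$.
\end{lem}
\begin{proof}
For $s\leq1$, this follows from (\ref{gbound}) with $p=1$. Let $s\geq1$. Since
$\psi(1)=1$, equation (\ref{renewal}) also holds with $g$ in place of $m$, that is,
\[g(s)=u(s)+(1-a)(2a-1)\int_0^1g(sx)x^{-1-a}dx+(1-a)(4-2a)\int_0^1g(sx)x^{-a}dx.\]
By (\ref{gbound}), each of $|g(s)|$, $|u(s)|$ and $\int_0^1|g(sx)|x^{-a}dx$ is at
most $Ks^{1-a}$. The same is therefore true of $|\int_0^1g(sx)x^{-1-a}dx|$. Now, by
(\ref{sizebias}), $G(s)$ is a constant multiple of
\[\int_0^1g(sx)x^{-1-a}(1-x)^{4a-2}dx,\]
and the result follows because $|(1-x)^{4a-2}-1|\leq2x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
With $(P_j)$ as in Proposition \ref{decomp}, let $H(s):=\sum_jg(sP_j)$; by
(\ref{gbound}), $|H(s)|\leq Ks$. The term $P_1=W_1$ is a size-biased pick from
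$(P_j)$, and the remaining terms, divided by $1-W_1$, form an independent
${\rm PD}(a,3a-1)$ sequence. Consequently,
\[\be H(s)^2=\be\left(\frac{g(sW_1)}{W_1}H(s)\right)
=\be\left(\frac{g(sW_1)}{W_1}\Big(g(sW_1)+G(s(1-W_1))\Big)\right).\]
By (\ref{gbound}) and Lemma \ref{cancel}, the inner bracket is at most $Ks^{1-a}$
in absolute value. For $q\in(a,1)$, (\ref{gbound}) also gives
$\be|g(sW_1)/W_1|\leq Ks^q\,\be W_1^{q-1}\leq Ks^q$. Thus $\|H(s)\|_2\leq Ks^p$ for
all $s>0$, where $p:=(1+q-a)/2\in(\frac12,1)$. Since
\[S(s)=g(s\Delta_1)+g(s\Delta_2)+g(s\Delta_3)+H(sR),\]
with $R\leq1$ independent of $(P_j)$, we obtain $\|S(s)\|_2\leq Ks^p$. Lemma
\ref{contract} now yields $\|X(s)-Cs\|_2=O(s^p)$, and $p$ can be made arbitrarily
close to $\frac12$ by taking $q$ close to $a$.
\end{proof}

\end{document}
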